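\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\renewcommand{\O}{\Omega}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qd}{\mathbb{Q}_\delta}
\newcommand{\Ud}{\mathbb{U}_\delta}
\newcommand{\grad}{\ddot{\mathcal{G}}}
\newcommand{\knl}{\ddot{\kappa}}
\newcommand{\qnl}{\ddot{\sigma}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ih}{\hat{\imath}}
\newcommand{\Ih}{\hat{I}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
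\newtheorem{corollary}[theorem]{Corollary}

\title{Black-and-white optimal design in nonlocal diffusion\\ and peridynamics: existence and localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider compliance minimization with several loads, for the $p$-Laplacian and for elasticity, when the set of available materials need not be convex. The main examples are two materials, and one material and void. The classical problem then has in general no solution. We show that its bond-based nonlocal counterpart is a consistent regularization, provided that each bond is given the resistance of the whole segment it occupies. Optimal black-and-white designs exist for every horizon, without a filter or a perimeter penalty. Their nonlocal compliance bounds their classical compliance from above. As the horizon vanishes they form a minimizing sequence for the classical problem, and the nonlocal problems $\Gamma$-converge to its relaxation. In contrast, the customary models, in which a bond sees only its two end points, need not converge to the classical problem. In two- and three-dimensional elasticity the arithmetic, geometric, and harmonic means fail at every contrast, and at high contrast every end point rule fails.
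\end{abstract}

\section{Introduction}

The optimal design problem of C\'ea and Malanowski~\cite{CM} owes its solvability to convexity: every intermediate conductivity is available, at a proportional price. Topology optimization is mostly concerned with a harder problem, in which one chooses at each point between two materials, or between a material and void. An optimal ``black-and-white'' layout does not exist in general, because ever finer mixtures perform ever better~\cite{KS,MT,Allaire}. We state this problem in a form that covers both nonlinear diffusion and elasticity.

Let $\O\subset\Rn$, $n\ge2$, be a bounded Lipschitz domain, let $1<p<\infty$, and let $q=p/(p-1)$. For a state $u$ and a direction $s\in\Sn$ we use the notation
\[
\begin{array}{llllll}
\text{diffusion:}& u(x)\in\R,& \E=\Rn,& e(u)=\nabla u,& b_s=1,& e_s=s;\\[1mm]
\text{elasticity:}& u(x)\in\Rn,& \E=\R^{n\times n}_{\rm sym},& e(u)=\frac12(\nabla u+\nabla u^T),& b_s=s,& e_s=s\otimes s.
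\end{array}
\]
In both cases $s\cdot\nabla(u\cdot b_s)=e(u)\cdot e_s$. Throughout, $\mathrm{d}s$ is the surface measure of total mass one. A material $\kappa\ge0$ has the energy density $\kappa W(e(u))$, where
\[
W(\xi)=\frac1p\int_{\Sn}|\xi\cdot e_s|^p\dd s,\qquad \xi\in\E .
\]
For diffusion $W$ is a multiple of $|\xi|^p$. For elasticity with $p=2$ we get the isotropic Hooke law with equal Lam\'e constants, which is the one produced by bond-based peridynamics:
\begin{equation}\label{eq:hooke}
2W(\xi)=\frac{2|\xi|^2+(\tr\xi)^2}{n(n+2)} .
\end{equation}

The available materials form a compact set $\K\subset[0,\infty)$, which does not accumulate at $0$. We put $\alpha=\min\K$, $\beta=\max\K>\alpha$, and $\kappa_+=\min(\K\setminus\{0\})$. The price $c:\K\to\R$ is continuous and strictly increasing. The loads $f_1,\dots,f_m\in L^q(\O)$ vanish outside of a compact set $S\subset\overline\O$. A \emph{design} is a measurable function $\kappa:\O\to\K$ which is positive a.e.\ on $S$; we extend it by $\beta$ outside of $\O$. The admissible set is
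\[
\A=\Big\{\text{designs }\kappa\colon \int_\O c(\kappa)\dd x\le V\Big\},
\]
and we assume that some design costs strictly less than $V$. The black-and-white problem corresponds to $\K=\{\alpha,\beta\}$, and shape optimization to $\K=\{0,\beta\}$. An interval $\K\subset(0,\infty)$ with $c(\kappa)=\kappa^{1/P}$ gives the SIMP model with exponent $P$, and the problem of~\cite{CM} when $P=1$.

\subsection{Dual statement of the design problem}

Let $W^*$ be the convex conjugate of $W$, and let $\Q(f)=\{\sigma\in L^q(\O;\E)\colon -\Div\sigma=f\}$. With the conventions $0^{1-q}=\infty$ and $\infty\cdot0=0$, the compliance of $\kappa$ is
\[
\ih_\loc(\kappa;f)=\inf_{\sigma\in\Q(f)}\Ih_\loc(\kappa;\sigma),\qquad
\Ih_\loc(\kappa;\sigma)=\int_\O\kappa^{1-q}W^*(\sigma)\dd x .
\]
Fix a continuous function $\Phi:[0,\infty]^m\to[0,\infty]$ which is nondecreasing in each argument, for example the sum or the maximum. The local design problem is
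\begin{equation}\label{eq:dloc}
d_\loc=\inf_{\kappa\in\A}J_\loc(\kappa),\qquad
J_\loc(\kappa)=\Phi\big(\ih_\loc(\kappa;f_1),\dots,\ih_\loc(\kappa;f_m)\big).
\end{equation}
Its ill-posedness is traditionally handled either by admitting composite materials~\cite{MT,AK,Allaire}, or by adding a perimeter penalty~\cite{AB} or a filter~\cite{Bourdin}.

\subsection{Nonlocal models}

Given a horizon $\delta>0$, let $\rho_\delta$ be a radial probability density vanishing outside of $B(0,\delta)$, and put $\O_\delta=\O+B(0,\delta)$. A \emph{bond} $(x,z)$ is the segment from $x$ to $x+z$. Its direction is always denoted by $s=z/|z|$, and bonds are counted with the measure $\mathrm{d}\mu_\delta=\rho_\delta(z)\dd z\dd x$. Extending states by zero outside of $\O$, we define
\begin{align*}
\grad u(x,z)&=\frac{[u(x+z)-u(x)]\cdot b_s}{|z|},\qquad \Ud=\{u\in L^p(\O)\colon \grad u\in L^p(\mu_\delta)\},\\
\Qd(f)&=\Big\{\qnl\in L^q(\mu_\delta)\colon \int\qnl\,\grad u\dd\mu_\delta=\int_\O f\cdot u\dd x\quad\forall u\in\Ud\Big\}.
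\end{align*}
The compliance of a bounded bond coefficient $\knl\ge0$ is
\[
\ih_\delta(\knl;f)=\inf_{\qnl\in\Qd(f)}\Ih_\delta(\knl;\qnl),\qquad
\Ih_\delta(\knl;\qnl)=\frac1q\int\knl^{1-q}|\qnl|^q\dd\mu_\delta .
\]
For diffusion this is, up to normalization, the dual principle of Schytt and Evgrafov~\cite{SE}.

A nonlocal design problem requires a rule which produces $\knl$ from $\kappa$. The customary choice is a mean of $\kappa(x)$ and $\kappa(x+z)$. It is the arithmetic mean in~\cite{AM,AMR}, the geometric mean in~\cite{EB1}, and the harmonic mean in~\cite{EB2}, while~\cite{SE} averages the resistivities $\kappa^{1-q}$. We call these \emph{end point rules}.

A principal motivation for the subject, spelled out in~\cite{EB2}, is that nonlocal problems should be well-posed without artificial regularization, and that their solutions should be nearly optimal for ill-posed local problems. However, the convergence theorems of~\cite{AM,EB2,SE}, and those of~\cite{MSS} for peridynamic elasticity, concern convex problems whose local versions are already well-posed. The free-material problem of~\cite{Evg}, in which the bonds are designed independently, is convex as well. For the nonconvex SIMP model, \cite{EB1} proves existence for exponents $P\le2$ and describes the limit $\delta\to0$ only partially.

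\subsection{Contribution of this paper}

We show that this programme can be carried out for~\eqref{eq:dloc}, and that end point rules are in general unable to do it. We treat the pieces of a bond as resistors, or springs, connected in series:
\begin{equation}\label{eq:series}
\knl^{1-q}=X(\kappa^{1-q}),\qquad\text{where}\qquad Xg(x,z)=\int_0^1g(x+tz)\dd t .
\end{equation}
In particular, a bond which crosses the void carries no flux. When $\knl$ is given by this \emph{series rule} we write $\Ih_\delta(\kappa;\qnl)$ and $\ih_\delta(\kappa;f)$, and we consider the problem
\begin{equation}\label{eq:ddelta}
d_\delta=\inf_{\kappa\in\A}J_\delta(\kappa),\qquad
J_\delta(\kappa)=\Phi\big(\ih_\delta(\kappa;f_1),\dots,\ih_\delta(\kappa;f_m)\big).
\end{equation}
Our results are as follows. The first two hold in the full generality described above, void included.
\begin{enumerate}
\item Problem~\eqref{eq:ddelta} has a solution $\kappa_\delta$ for every $\delta>0$ (Theorem~\ref{thm:exist}).
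\item We have $d_\loc\le J_\loc(\kappa_\delta)\le d_\delta$ and $d_\delta\to d_\loc$. Thus nonlocal optimal designs are nearly optimal as classical structures, without any post-processing. The functionals $J_\delta$ $\Gamma$-converge to the relaxation of $J_\loc$ (Theorem~\ref{thm:main}).
\item For two nondegenerate materials no penalization of gray is needed: every local minimizer of the gray version of~\eqref{eq:ddelta} is black-and-white, apart from a trivial case (Theorem~\ref{thm:bw}).
\item For two materials, rescaled kernels, and a binding budget, the optimal designs asymptotically have no details on the scale $\delta$ (Theorem~\ref{thm:scale}).
\item With an end point rule the limit of the optimal values may lie strictly below $d_\loc$. This happens in linear elasticity, and also for the rule of~\cite{SE} in the plane for every $p>2$ (Theorem~\ref{thm:fail}).
\end{enumerate}
We do not treat objectives which are not monotone functions of compliances, and we do not obtain a rate of convergence.

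Several ingredients are borrowed. Series averaging is used in computational peridynamics for bonds crossing an interface~\cite{OMA}, and energies restricted to mutually visible points are studied in~\cite{KW}. Our flux recovery operator is Noll's stress~\cite{Noll}, see also~\cite{LS}. That interpolation of the inverse stiffness makes the compliance concave, and so favours black-and-white designs, was observed in~\cite{SS}; harmonic filters appear in~\cite{SvSv}. The scheme of passing between one-point and two-point fluxes follows~\cite{EB2,SE}.

\subsection{Outline}

Section~\ref{sec:dual} collects the properties of the dual principle which we need when coefficients may vanish. Section~\ref{sec:control} studies the design problem at a fixed horizon. Sections~\ref{sec:loc} and~\ref{sec:scale} deal with the limit $\delta\to0$. The counterexamples for end point rules are in Section~\ref{sec:fail}.

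\section{The nonlocal dual principle with degenerate coefficients}\label{sec:dual}

For a bounded $\knl\ge0$ let $\|f\|_{\knl}\in[0,\infty]$ be the infimum of all $N\ge0$ such that
\begin{equation}\label{eq:norm}
\int_\O f\cdot u\dd x\le N\,\|\knl^{1/p}\grad u\|_{L^p(\mu_\delta)},\qquad\forall u\in\Ud .
\end{equation}
This quantity is subadditive in $f$.

\begin{proposition}[Duality]\label{prop:dual}
We have $q\,\ih_\delta(\knl;f)=\|f\|_{\knl}^q$. An optimal flux exists whenever this value is finite.
\end{proposition}
\begin{proof}
A flux $\qnl\in\Qd(f)$ of finite energy vanishes where $\knl=0$, and H\"older's inequality gives~\eqref{eq:norm} with $N^q=q\Ih_\delta(\knl;\qnl)$. Conversely, if $\|f\|_{\knl}<\infty$, then $\knl^{1/p}\grad u\mapsto\int f\cdot u$ is a well-defined functional of norm $\|f\|_{\knl}$ on a subspace of $L^p(\mu_\delta)$. By the Hahn--Banach theorem it is represented by some $g\in L^q(\mu_\delta)$ of the same norm. Then $\qnl=\knl^{1/p}g\in\Qd(f)$ and $q\Ih_\delta(\knl;\qnl)\le\|f\|_{\knl}^q$.
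\end{proof}

We need a Poincar\'e inequality which uses only the bonds lying inside of a given solid. For an open set $U$ let $[U]$ be the set of bonds contained in $U$.

\begin{proposition}[Poincar\'e inequality]\label{prop:poinc}
Let $U\subset\Rn$ be a connected open set which meets $\Rn\setminus\overline\O$, and let $K\subset U$ be compact. There are $C,\delta_0>0$ such that
\[
\int_K|u|^p\dd x\le C\int_{[U]}|\grad u|^p\dd\mu_\delta,\qquad\forall u\in\Ud,\ \delta\le\delta_0 .
\]
If $U=\Rn$, then $\delta_0$ may be prescribed arbitrarily.
\end{proposition}
\begin{proof}
Consider two open balls $B'=B(x_0,3r)\subset B$, and let $D$ be the diameter of $B$. We claim that for $\delta\le r$
\begin{equation}\label{eq:step}
\int_B|u|^p\dd x\le C\int_{B'}|u|^p\dd x+C\int_{[B]}|\grad u|^p\dd\mu_\delta .
\end{equation}
For $x\in B$ let $\Sigma_x$ be the set of directions of the rays from $x$ which meet $B(x_0,r)$. It contains a spherical cap of fixed aperture, so that $|u(x)|^p\le C\int_{\Sigma_x}|u(x)\cdot b_s|^p\dd s$. If $|z|\le r$ and $s\in\Sigma_x$, then $x+kz\in B'$ for at least $r/|z|$ integers $k\in[0,D/|z|]$. For each of them
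\[
|u(x)\cdot b_s|\le|u(x+kz)|+|z|\sum_{0\le i<k}|\grad u(x+iz,z)|,
\]
and all bonds in the sum lie in $B$. Averaging over these $k$ and using H\"older's inequality we get
\[
|u(x)\cdot b_s|^p\le C|z|\sum_{0\le k\le D/|z|}\Big[(1_{B'}|u|^p)(x+kz)+(1_{[B]}|\grad u|^p)(x+kz,z)\Big].
\]
We integrate this with respect to $\mu_\delta$ over $x\in B$, $s\in\Sigma_x$. Since $\rho_\delta$ is a radial probability density, \eqref{eq:step} follows.

Call a point of $U$ good if the asserted estimate holds with a ball around it in place of $K$. Points of $U\setminus\overline\O$ are good. By~\eqref{eq:step}, an open ball in $U$ which contains a good point consists of good points. As $U$ is connected, all of its points are good, and we conclude by compactness. If $U=\Rn$, we use~\eqref{eq:step} once, with $r=\delta_0$, $B'\cap\O=\emptyset$, and $B\supset\O$.
\end{proof}

\begin{corollary}\label{cor:opt}
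Suppose that $\knl\ge\underline\kappa>0$.
\begin{enumerate}
\item For $\delta\le1$ we have $\|f\|_{\knl}\le C\|f\|_{L^q(\O)}$, where $C$ depends only on $\O$, $p$, and $\underline\kappa$.
\item A flux $\qnl\in\Qd(f)$ is optimal if and only if $\knl^{1-q}|\qnl|^{q-2}\qnl=\grad u$ for some $u\in\Ud$.
\end{enumerate}
\end{corollary}
\begin{proof}
Proposition~\ref{prop:poinc} with $U=\Rn$ gives the first claim, and shows that the range of $\grad$ is closed. A flux is optimal exactly when the derivative of the energy annihilates $\Qd(0)$. Since $\Qd(0)$ is the annihilator of the range of $\grad$, the second claim follows.
\end{proof}

We now turn to the series rule. Spreading the energy of each bond uniformly along it gives the density
\[
w[\qnl](y)=\frac1q\int_{\Rn}\int_0^1|\qnl(y-tz,z)|^q\dd t\,\rho_\delta(z)\dd z .
\]
By Tonelli's theorem, for every measurable $g:\Rn\to[0,\infty]$,
\begin{equation}\label{eq:tonelli}
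\frac1q\int Xg\,|\qnl|^q\dd\mu_\delta=\int_{\Rn}g\,w[\qnl]\dd y,\qquad\text{so that}\qquad
\Ih_\delta(\kappa;\qnl)=\int_{\Rn}\kappa^{1-q}w[\qnl]\dd y .
\end{equation}
With $\sinc a=(\sin a)/a$ we also have
\begin{equation}\label{eq:sinc}
\int_{\Sn}\sinc^2(\omega\cdot s)\dd s\le\min\{1,C/|\omega|\},\qquad\omega\in\Rn .
\end{equation}
Indeed, the distribution of $s\cdot\omega/|\omega|$ has a bounded density on $[-\frac12,\frac12]$, and for the remaining directions the integrand is at most $2/|\omega|$.

\begin{proposition}[Compactness of segment averages]\label{prop:compact}
Fix $\delta>0$. If $g_k\rightharpoonup0$ in $L^2(\O)$ and $g_k=0$ outside of $\O$, then $Xg_k\to0$ in $L^2(\mu_\delta)$.
\end{proposition}
\begin{proof}
Let $\mathcal F$ be the unitary Fourier transform. Then
\[
\|Xg_k\|^2_{L^2(\mu_\delta)}=\int|\mathcal Fg_k(\omega)|^2\int\sinc^2(\omega\cdot z/2)\rho_\delta(z)\dd z\dd\omega .
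\]
The inner integral is at most one, and it tends to zero as $|\omega|\to\infty$ by~\eqref{eq:sinc} and dominated convergence. The functions $\mathcal Fg_k$ are bounded in $L^2$ and in $L^\infty$ and tend to zero pointwise.
\end{proof}

\section{Control in the coefficients at a fixed horizon}\label{sec:control}

We will use Lyapunov's convexity theorem in the following form~\cite{DWW}. Let $A\subset\Rn$ be measurable, let $g_1,\dots,g_N\in L^1(A;\R^d)$, and let $\lambda_1,\dots,\lambda_N\ge0$ be measurable functions adding up to one. Then there is a measurable partition $A_1,\dots,A_N$ of $A$ such that $\sum_i\int_{A_i}g_i=\sum_i\int_A\lambda_ig_i$.

\begin{theorem}[Existence of optimal designs]\label{thm:exist}
Problem~\eqref{eq:ddelta} has a solution for every $\delta>0$.
\end{theorem}
\begin{proof}
Take a minimizing sequence $\kappa_k$. Passing to a subsequence, we assume that $\ih_\delta(\kappa_k;f_j)\to a_j\in[0,\infty]$. It suffices to find $\kappa\in\A$ with $\ih_\delta(\kappa;f_j)\le a_j$ for all $j$, and we may disregard the indices with $a_j=\infty$. Since $X(\kappa_k^{1-q})\ge\beta^{1-q}$, the optimal fluxes $\qnl_{jk}$ are bounded in $L^q(\mu_\delta)$. Along a subsequence they converge weakly to some $\qnl_j\in\Qd(f_j)$.

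Let $v_k=1_{\{\kappa_k=0\}}$, and let $r_k$ equal $\kappa_k^{1-q}$ where $\kappa_k>0$ and zero elsewhere. We may assume that $(v_k,r_k,c(\kappa_k))$ converges weakly$^*$ to $(v,r,\bar c)$. By Proposition~\ref{prop:compact} we may also assume that $Xv_k\to Xv$ and $Xr_k\to Xr$ almost everywhere, and boundedly. Therefore, for each $L>0$,
\[
[X(r_k+Lv_k)]^{1/q}\,\qnl_{jk}\rightharpoonup[X(r+Lv)]^{1/q}\,\qnl_j\qquad\text{in }L^q(\mu_\delta).
\]
As $r_k+Lv_k\le\kappa_k^{1-q}$, lower semicontinuity of the norm and~\eqref{eq:tonelli} give $\int(r+Lv)w[\qnl_j]\le a_j$. Letting $L\to\infty$ we obtain
\begin{equation}\label{eq:lim}
\int_{\Rn}r\,w[\qnl_j]\dd y\le a_j,\qquad w[\qnl_j]=0\ \text{ a.e.\ on }Z=\{v>0\}.
\end{equation}
Note that $Z\subset\O\setminus S$ up to a null set.

Almost everywhere, $(v,r,\bar c)$ lies in the convex hull of the compact set of possible values of $(v_k,r_k,c(\kappa_k))$. On $\O\setminus Z$ we have $v=0$. There, by Carath\'eodory's theorem and measurable selection,
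\[
(r,\bar c)=\sum_{i=1}^3\lambda_i\,\big((\kappa^{(i)})^{1-q},c(\kappa^{(i)})\big)
\]
with measurable convex weights $\lambda_i$ and measurable $\kappa^{(i)}:\O\setminus Z\to\K\setminus\{0\}$. Lyapunov's theorem provides $\kappa:\O\setminus Z\to\K\setminus\{0\}$ such that
\[
\int_{\O\setminus Z}c(\kappa)=\int_{\O\setminus Z}\bar c,\qquad
\int_{\O\setminus Z}\kappa^{1-q}w[\qnl_j]=\int_{\O\setminus Z}r\,w[\qnl_j]\quad\text{for all }j .
\]
Put $\kappa=0$ on $Z$. Since void is the cheapest material, $\kappa\in\A$. By~\eqref{eq:tonelli} and~\eqref{eq:lim}, $\Ih_\delta(\kappa;\qnl_j)\le a_j$.
\end{proof}

For $\K=\{\alpha,\beta\}$ the design just found is black-and-white by definition. Algorithms, however, work with a density $\theta:\O\to[0,1]$. For $\alpha>0$ the preceding proof shows how to interpolate: we put
\[
\kappa_\theta^{1-q}=(1-\theta)\alpha^{1-q}+\theta\beta^{1-q},
\]
and require that $\int_\O[(1-\theta)c(\alpha)+\theta c(\beta)]\le V$.

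\begin{theorem}[Absence of gray]\label{thm:bw}
Let $0<\alpha<\beta$, and let $\Phi$ be the sum. Suppose that $\theta$ is a local minimizer of $J_\delta(\kappa_\theta)$ over such densities, with respect to the $L^\infty$ norm. Then either $\theta\in\{0,1\}$ a.e., or $J_\delta(\kappa_\theta)=J_\delta(\beta)$, that is, $\kappa_\theta$ is as good as the body made entirely of the best material.
\end{theorem}
\begin{proof}
Let $\qnl_j$ be the optimal fluxes for $\kappa_\theta$, and put $w=\sum_jw[\qnl_j]$. By~\eqref{eq:tonelli},
\begin{equation}\label{eq:concave}
J_\delta(\kappa_{\theta+h})\le J_\delta(\kappa_\theta)-(\alpha^{1-q}-\beta^{1-q})\int_\O hw\dd y,
\end{equation}
with equality only if every $\qnl_j$ is also optimal for $\kappa_{\theta+h}$.

Let $\eta>0$ and $A=\{\eta<\theta<1-\eta\}$. Let $h$ be a bounded function of zero mean which vanishes outside of $A\cap B$, where $B$ is a closed ball with centre $x_B$. For small $\eps$ both $\theta+\eps h$ and $\theta-\eps h$ are admissible. Local minimality forces $\int hw=0$ and equality in~\eqref{eq:concave} for $\eps h$. Subtracting the two optimality conditions of Corollary~\ref{cor:opt}, we find $u\in\Ud$ with
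\[
Xh\,|\qnl_j|^{q-2}\qnl_j=\grad u .
\]
If $x\notin B$ and $s\cdot(x-x_B)\ge0$, then none of the bonds $(x+kz,z)$, $k\ge0$, meets $B$. Hence, for almost all such $(x,z)$, we have $u(x)\cdot b_s=u(x+kz)\cdot b_s=0$ for large $k$. Thus $u=0$ a.e.\ outside of $B$, and
\begin{equation}\label{eq:xray}
Xh\;\qnl_j=0\quad\text{for almost every bond with both end points outside of }B .
\end{equation}

We use~\eqref{eq:xray} for the countably many functions
\[
h=\frac{1_{A\cap B}}{|A\cap B|}-\frac{1_{A\cap B'}}{|A\cap B'|},
\]
where $B'\subset B$ are closed balls with rational centres and radii, and $|A\cap B'|>0$. Almost every bond satisfies~\eqref{eq:xray} for all of them, and also satisfies $X1_{A\cap B}=0$ for all rational balls with $|A\cap B|=0$. Take such a bond with $X1_A>0$. Some rational ball $B$ avoids its end points and has $X1_{A\cap B}>0$, so that $|A\cap B|>0$. The bond is a closed null set, so some rational ball $B'\subset B$ is disjoint from it and has $|A\cap B'|>0$. For this pair $Xh>0$, and therefore $\qnl_j=0$ on the bond.

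We have shown that $X1_A\,|\qnl_j|^q=0$ a.e. By~\eqref{eq:tonelli}, and since $\eta$ is arbitrary, $w=0$ a.e.\ on $\{0<\theta<1\}$. Suppose that this set has positive measure, and choose $\eta$ with $|A|>0$. If $P=\{\theta=0,\,w>0\}$ had positive measure, a small positive multiple of $1_P/|P|-1_A/|A|$ would decrease the objective, by~\eqref{eq:concave}. Hence $w=0$ a.e.\ on $\{\theta<1\}$, which means that $X(\kappa_\theta^{1-q})=\beta^{1-q}$ wherever $\qnl_j\ne0$. By Corollary~\ref{cor:opt} the fluxes $\qnl_j$ are then optimal for the constant design $\beta$, with unchanged energies.
\end{proof}

\section{Localization}\label{sec:loc}

\subsection{An upper estimate for the local problem}

We recover a one-point flux by adding up all bonds which pass through a point:
\[
R_\delta\qnl(y)=\int_{\Rn}\int_0^1\qnl(y-tz,z)\,e_s\dd t\,\rho_\delta(z)\dd z .
\]
The recovery operator of~\cite{EB2,SE} adds up the bonds which \emph{start} at the point, and it preserves the equilibrium equation only in the limit. The present one preserves it exactly, and the series rule is the rule which matches it.

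\begin{proposition}\label{prop:upper}
For every $\delta>0$ and $\qnl\in\Qd(f)$ we have $R_\delta\qnl|_\O\in\Q(f)$ and $W^*(R_\delta\qnl)\le w[\qnl]$ a.e. Consequently $\ih_\loc(\kappa;f)\le\ih_\delta(\kappa;f)$ for every design $\kappa$.
\end{proposition}
\begin{proof}
Young's inequality gives $\iint T\,\xi\cdot e_s\dd t\,\rho_\delta\dd z\le\frac1q\iint|T|^q\dd t\,\rho_\delta\dd z+W(\xi)$ for any function $T(z,t)$ and any $\xi\in\E$. Thus
\begin{equation}\label{eq:young}
W^*\Big(\iint T\,e_s\dd t\,\rho_\delta\dd z\Big)\le\frac1q\iint|T|^q\dd t\,\rho_\delta\dd z ,
\end{equation}
which proves the pointwise bound. For $\phi\in C_c^\infty(\O)$ we have $\grad\phi(x,z)=\int_0^1e(\phi)(x+tz)\cdot e_s\dd t$. By Fubini's theorem,
\[
\int R_\delta\qnl\cdot e(\phi)\dd y=\int\qnl\,\grad\phi\dd\mu_\delta=\int_\O f\cdot\phi\dd x .
\]
The last claim now follows from~\eqref{eq:tonelli}.
\end{proof}

\subsection{A lower estimate for the local problem}

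\subsubsection{Lifting of local fluxes}

Both $W$ and $W^*$ are strictly convex and $C^1$, and their gradients are inverse to each other. As in~\cite{SE}, we lift a local flux by means of the bond law:
\[
F(\sigma,s)=|\xi\cdot e_s|^{p-2}\,\xi\cdot e_s,\qquad\text{where }\xi=DW^*(\sigma).
\]
The function $F$ is continuous, $F(0,s)=0$, $F(\sigma,s)b_s$ is odd in $s$, and
\begin{equation}\label{eq:F}
\int_{\Sn}F(\sigma,s)e_s\dd s=\sigma,\qquad\frac1q\int_{\Sn}|F(\sigma,s)|^q\dd s=W^*(\sigma).
\end{equation}
We mollify after lifting, so that $F$ never has to be differentiated.

\begin{lemma}\label{lem:lift}
Let $\sigma\in\Q(f)$ vanish outside of a compact subset $K_0$ of an open set $O\subset\Rn$, and let $\eps>0$. There is a function $g(x,s)$, continuous together with all its $x$-derivatives and compactly supported in $O\times\Sn$, such that $g\,b_s$ is odd in $s$ and
\[
\|f^g-f\|_{L^q(\O)}<\eps,\qquad\Big\|\frac1q\int_{\Sn}|g|^q\dd s-W^*(\sigma)\Big\|_{L^1(\O)}<\eps,
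\]
where $f^g=-\int_{\Sn}(s\cdot\nabla_xg)\,b_s\dd s$.
\end{lemma}
\begin{proof}
There are $\sigma_k\in C_c^\infty(\Rn;\E)$ with $\sigma_k\to\sigma$ and $-\Div\sigma_k\to f$ in $L^q(\O)$. This is the usual density theorem on Lipschitz domains, cf.~\cite[Theorem~I.2.4]{GR}; it follows for all $q$ by a partition of unity, translation, and mollification, all of which preserve symmetry. Multiplying by a cut-off function which equals one near $K_0$, we may assume that the $\sigma_k$ are supported in $O$.

Let $g(\cdot,s)=\varphi*F(\sigma_k(\cdot),s)$, where $\varphi$ is a mollifier. By~\eqref{eq:F}, $f^g=-\Div\int g\,e_s\dd s=-\varphi*\Div\sigma_k$. Moreover $g\to F(\sigma_k,s)$ uniformly as $\varphi$ concentrates. It remains to take $k$ large and then $\varphi$ sufficiently concentrated.
\end{proof}

We call a design $\kappa$ and a flux $\sigma$ a \emph{regular pair} if there is a connected open set $U\supset\Rn\setminus\O$ such that $\kappa>0$ a.e.\ on $U$, and $\sigma$ vanishes outside of a compact subset of $U$. If $\alpha>0$, then every pair is regular, with $U=\Rn$.

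\begin{proposition}\label{prop:lower}
If $(\kappa,\sigma)$ is a regular pair and $\sigma\in\Q(f)$, then $\limsup_{\delta\to0}\ih_\delta(\kappa;f)\le\Ih_\loc(\kappa;\sigma)$.
\end{proposition}
\begin{proof}
Choose a compact set $K\subset U$ whose interior $O$ contains the support of $\sigma$, and hence that of $f$. Take $g$ from Lemma~\ref{lem:lift}. For $u\in\Ud$, a change of variables at fixed $z$ gives
\[
\int g\,\grad u\dd\mu_\delta=\int_\O u(x)\cdot\int\frac{g(x-z,s)-g(x,s)}{|z|}\,b_s\,\rho_\delta(z)\dd z\dd x .
\]
By Taylor's theorem the inner integral equals $f^g(x)+O(\delta)$ uniformly, and for small $\delta$ it vanishes outside of $K$. Since $\grad u(x,z)=0$ for $x\notin\O_\delta$, H\"older's inequality yields
\[
\int_\O f\cdot u\le N_\delta\|\knl^{1/p}\grad u\|_{L^p(\mu_\delta)}+(\eps+O(\delta))\|u\|_{L^p(K)},\qquad
N_\delta^q=\int_{x\in\O_\delta}X(\kappa^{1-q})|g|^q\dd\mu_\delta .
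\]
We have $\knl\ge\kappa_+$ a.e.\ on $[U]$. Proposition~\ref{prop:poinc} therefore gives $\|f\|_{\knl}\le N_\delta+C(\eps+O(\delta))$, with $C$ independent of $\eps$. The function $\kappa^{1-q}$ is bounded on $U$, and translations are continuous in $L^1$, so that
\[
\lim_{\delta\to0}N_\delta^q=\int_\O\kappa^{1-q}\int_{\Sn}|g|^q\dd s\dd x\le q\Ih_\loc(\kappa;\sigma)+C\eps .
\]
We conclude by Proposition~\ref{prop:dual}, letting $\eps\to0$.
\end{proof}

\subsubsection{Designs with void}

An arbitrary measurable solid may contain no bonds at all. To obtain regular pairs we replace its void by finitely many holes. For an open cube $Q$ and $0<\lambda<1$, let $\lambda Q$ be the concentric \emph{closed} cube scaled by $\lambda$.

\begin{lemma}[Drilling a hole]\label{lem:drill}
Let $\sigma\in\Q(f)$, and let $f=0$ in an open cube $Q\subset\O$. There is $\sigma'\in\Q(f)$ which vanishes in $\lambda Q$, equals $\sigma$ outside of $Q$, and satisfies $\|\sigma'\|_{L^q(Q)}\le C_\lambda\|\sigma\|_{L^q(Q)}$. The constant depends only on $\lambda$, $n$, and $p$.
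\end{lemma}
\begin{proof}
The frame $A=Q\setminus\lambda Q$ is a connected Lipschitz domain. Let $\phi$ be smooth. By the inequalities of Poincar\'e and Korn (see~\cite{GS} for the latter in $L^p$), there is $\phi_0$ with $e(\phi_0)=0$ and $\|\phi-\phi_0\|_{W^{1,p}(A)}\le C\|e(\phi)\|_{L^p(A)}$. Extending $\phi-\phi_0$ from $A$ and adding $\phi_0$ back, we obtain $\tilde\phi\in W^{1,p}(Q)$ such that
\[
\tilde\phi=\phi\ \text{ on }A,\qquad\|e(\tilde\phi)\|_{L^p(Q)}\le C_\lambda\|e(\phi)\|_{L^p(A)} .
\]
The last inequality is invariant under scaling. As $\phi-\tilde\phi$ has compact support in $Q$, where $\Div\sigma=0$, we have
\[
\int_Q\sigma\cdot e(\phi)=\int_Q\sigma\cdot e(\tilde\phi)\le C_\lambda\|\sigma\|_{L^q(Q)}\|e(\phi)\|_{L^p(A)} .
\]
By the Hahn--Banach theorem the left hand side equals $\int_A\sigma'\cdot e(\phi)$ for all $\phi$, for some $\sigma'\in L^q(A;\E)$ obeying the stated bound.
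\end{proof}

\begin{corollary}\label{cor:holes}
For each $\eta\in(0,1)$ there is $C_\eta$ with the following property. Let $Z\subset\O\setminus S$ be measurable, $\sigma_j\in\Q(f_j)$, and $\eps>0$. Then there are a finite union $H\subset\O\setminus S$ of disjoint closed cubes and fluxes $\sigma_j'\in\Q(f_j)$, vanishing in a neighbourhood of $H$, such that
\[
|Z\triangle H|\le\eta|\O|+\eps,\qquad\|\sigma_j'-\sigma_j\|_{L^q(\O)}\le C_\eta\|\sigma_j\|_{L^q(Z)}+\eps .
\]
\end{corollary}
\begin{proof}
The set $\O\setminus S$ is open, so it contains finite unions $P$ of disjoint open cubes $Q$ with $|P\triangle Z|$ arbitrarily small. Apply Lemma~\ref{lem:drill} in each cube with $\lambda^{2n}=1-\eta$, and let $H$ be the union of the cubes $\lambda^2Q$. Then $|P\setminus H|\le\eta|\O|$ and $\|\sigma_j'-\sigma_j\|_{L^q(\O)}\le(1+C_\lambda)\|\sigma_j\|_{L^q(P)}$. The last norm tends to $\|\sigma_j\|_{L^q(Z)}$ as $|P\triangle Z|\to0$.
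\end{proof}

\begin{proposition}\label{prop:approx}
For each $\kappa\in\A$ and $\eps>0$ there is $\kappa'\in\A$ such that $|\{\kappa'\ne\kappa\}|<\eps$ and
\[
\limsup_{\delta\to0}\ih_\delta(\kappa';f_j)\le\ih_\loc(\kappa;f_j)+\eps,\qquad j=1,\dots,m .
\]
\end{proposition}
\begin{proof}
If $\alpha>0$ we take $\kappa'=\kappa$ and use Proposition~\ref{prop:lower}. Let $\alpha=0$. We disregard the loads of infinite compliance, and choose nearly optimal fluxes $\sigma_j$ for the others.

We first arrange that the cost of $\kappa$ is strictly less than $V$. If it equals $V$, then $\kappa$ is not the cheapest design, and there are two cases.

\textbf{Case 1}: $\kappa>\kappa_+$ on a set of positive measure. We lower $\kappa$ to $\kappa_+$ on a small part of this set.

\textbf{Case 2}: $\kappa\le\kappa_+$ a.e.\ in $\O$. Then $\{\kappa=\kappa_+\}\setminus S$ has a density point in $\O\setminus S$. We take a small cube $Q$ around it, in which the void has volume fraction less than $2^{-n}$. We apply Lemma~\ref{lem:drill} with $\lambda=\frac12$, and redefine $\kappa$ as $0$ on $\frac12Q$ and as $\kappa_+$ on the rest of $Q$.

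In both cases the cost strictly decreases. The design changes on an arbitrarily small set, and the $j$-th energy grows by at most a constant times the integral of $|\sigma_j|^q$ over this set.

We now apply Corollary~\ref{cor:holes} to $Z=\{\kappa=0\}$, on which all $\sigma_j$ vanish. Put $\kappa'=0$ on $H$ and $\kappa'=\max\{\kappa,\kappa_+\}$ elsewhere. Then $\kappa'=\kappa$ outside of $Z\triangle H$, and both $|Z\triangle H|$ and $\|\sigma_j'-\sigma_j\|_{L^q(\O)}$ can be made arbitrarily small. Hence $\kappa'\in\A$, and
\[
\Ih_\loc(\kappa';\sigma_j')=\int_\O\max\{\kappa,\kappa_+\}^{1-q}\,W^*(\sigma_j')\dd x
\]
is arbitrarily close to $\Ih_\loc(\kappa;\sigma_j)$. The pairs $(\kappa',\sigma_j')$ are regular with $U=\Rn\setminus H$, so Proposition~\ref{prop:lower} applies.
\end{proof}

\subsection{Convergence of the design problems}

We extend $J_\delta$ and $J_\loc$ by $+\infty$ from $\A$ to its weak$^*$ closure $\overline\A\subset L^\infty(\O)$, which is a compact metrizable space. Let $\overline J_\loc$ be the lower semicontinuous envelope of $J_\loc$ on $\overline\A$.

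\begin{theorem}\label{thm:main}
Let $\kappa_\delta$ be any solutions of~\eqref{eq:ddelta}. Then
\[
d_\loc\le J_\loc(\kappa_\delta)\le d_\delta\quad\text{for every }\delta>0,\qquad\text{and}\qquad\lim_{\delta\to0}d_\delta=d_\loc .
\]
Moreover, $J_\delta$ $\Gamma$-converges to $\overline J_\loc$ on $\overline\A$ as $\delta\to0$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:upper} gives $J_\delta\ge J_\loc\ge\overline J_\loc$. This proves the two inequalities, and shows that the lower $\Gamma$-limit is at least $\overline J_\loc$. By Proposition~\ref{prop:approx} and the properties of $\Phi$, each $\kappa\in\A$ is the weak$^*$ limit of designs $\kappa_i\in\A$ with
\[
\limsup_{i\to\infty}\,\limsup_{\delta\to0}J_\delta(\kappa_i)\le J_\loc(\kappa).
\]
Hence $\limsup_{\delta\to0}d_\delta\le d_\loc$. The upper $\Gamma$-limit is lower semicontinuous, so the same inequality bounds it by $J_\loc$, and therefore by $\overline J_\loc$.
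\end{proof}

For two nondegenerate linear materials, $\overline J_\loc$ is the functional computed by the homogenization method~\cite{MT,AK,Allaire}. The proof requires no knowledge of optimal microstructures, and so it applies equally when these are unknown.

\section{The horizon as a minimal length scale}\label{sec:scale}

Minimizing sequences of~\eqref{eq:dloc} usually have to oscillate. We now show that those selected by the series rule do so only on scales much larger than $\delta$. We call the budget $V$ \emph{binding} if every smaller budget results in a strictly larger value of $d_\loc$.

\begin{theorem}\label{thm:scale}
Let $\K=\{\alpha,\beta\}$ with $\alpha\ge0$, let $\Phi$ be the sum, and let $\rho_\delta=\delta^{-n}\rho_1(\cdot/\delta)$. Suppose that $V$ is binding. Then any solutions $\kappa_\delta$ of~\eqref{eq:ddelta} satisfy, for every $L>0$,
\[
\lim_{\delta\to0}\ \sup_{|h|\le L\delta}\big|\{x\in\O\cap(\O-h)\colon\kappa_\delta(x+h)\ne\kappa_\delta(x)\}\big|=0 .
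\]
\end{theorem}
\begin{proof}
Take any vectors $h=h_\delta$ with $|h|\le L\delta$. We write $\kappa=\kappa_\delta$ and
\[
D=\{x\in\O\colon\kappa(x)=\beta,\ \kappa(x+h)=\alpha\}.
\]
As $h$ may be replaced by $-h$, it suffices to prove that $|D|\to0$. Since $V$ is binding, $d_\loc$ is finite. Let $\qnl_j$ be optimal fluxes, and let $\sigma_j=1_\O R_\delta\qnl_j$. By Proposition~\ref{prop:upper} and Theorem~\ref{thm:main},
\begin{equation}\label{eq:squeeze}
d_\loc\le\sum_j\Ih_\loc(\kappa;\sigma_j)\le\sum_j\Ih_\delta(\kappa;\qnl_j)=d_\delta\to d_\loc ,
\end{equation}
where the middle inequality holds term by term.

\textbf{Step 1}: $\|\sigma_j(\cdot+h)-\sigma_j\|_{L^q(\Rn)}\to0$. We drop the index $j$, and put $T(y,z,t)=\qnl(y-tz,z)$ and $G(y,s)=F(\sigma(y),s)$. Both vanish for almost all $y$ in the void. Let $\|\cdot\|$ be the $L^q$ norm for the measure $\max\{\kappa(y),\kappa_+\}^{1-q}\dd y\,\rho_\delta(z)\dd z\dd t$. Then $\|T\|^q=q\Ih_\delta(\kappa;\qnl)$ and $\|G\|^q=q\Ih_\loc(\kappa;\sigma)$, while $\|\frac12(T+G)\|\ge\|G\|$ by~\eqref{eq:young} and~\eqref{eq:F}. By~\eqref{eq:squeeze} and the uniform convexity of $L^q$ we get $\|T-G\|\to0$, that is,
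\begin{equation}\label{eq:TG}
\int\!\!\int_0^1|\qnl(x,z)-G(x+tz,s)|^q\dd t\dd\mu_\delta\to0 .
\end{equation}
The function
\[
\Theta_\delta(a)=\Big(\int_{\Rn}\int_{\Sn}|G(x+a\delta s,s)-G(x,s)|^q\dd s\dd x\Big)^{1/q},\qquad a\in\R,
\]
is even and subadditive. By~\eqref{eq:TG} and the triangle inequality,
\[
\int\rho_1(z)\int_0^1\!\!\int_0^1\Theta_\delta\big((t-t')|z|\big)^q\dd t\dd t'\dd z\to0 .
\]
The distribution of $(t-t')|z|$ has a density which is bounded from below on some interval $[-a_0,a_0]$, so $\int_{-a_0}^{a_0}\Theta_\delta\to0$. Averaging the inequality $\Theta_\delta(a)\le\Theta_\delta(a-a')+\Theta_\delta(a')$ over $|a'|\le a_0/2$ shows that $\Theta_\delta\to0$ uniformly for $|a|\le a_0/2$. By subadditivity this holds on every bounded interval.

We now argue as in the velocity averaging lemma~\cite{GLPS}. For $N>0$ let
\[
A_NG(y)=\int_{\Sn}\frac1N\int_0^NG(y+a\delta s,s)\dd a\;e_s\dd s .
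\]
By~\eqref{eq:F}, $\|A_NG-\sigma\|_{L^q}\le\sup_{[0,N]}\Theta_\delta\to0$. The linear operator $G\mapsto A_NG(\cdot+h)-A_NG$ has norm at most $2$ between the $L^1$ spaces and between the $L^\infty$ spaces. Between the $L^2$ spaces its squared norm is at most
\[
\sup_\omega|e^{i\omega\cdot h}-1|^2\int_{\Sn}\sinc^2(N\delta\,\omega\cdot s/2)\dd s\le\frac{C|h|}{N\delta}\le\frac{CL}N ,
\]
by~\eqref{eq:sinc} and the bound $|e^{i\omega\cdot h}-1|^2\le2|\omega||h|$. By the Riesz--Thorin theorem its norm between the $L^q$ spaces tends to zero as $N\to\infty$, uniformly in $\delta$. As $G$ is bounded in $L^q$, the claim follows by letting $\delta\to0$ and then $N\to\infty$.

\textbf{Step 2}: $\|\sigma_j\|_{L^q(D)}\to0$. If $\alpha=0$, then $\sigma_j(\cdot+h)=0$ on $D$, and Step 1 gives the claim.

Let $\alpha>0$. Define $\kappa'$ by exchanging the materials on the disjoint sets $D$ and $D+h$. It has the same cost as $\kappa$, and $\Ih_\loc(\kappa';\sigma_j)-\Ih_\loc(\kappa;\sigma_j)\to0$ by Step 1. We laminate $\kappa$ with $\kappa'$, keeping $\delta$ fixed. Given $\nu\in\Sn$, let $\psi_k(x)=\pm\sign\sin(k\nu\cdot x)$, and use $\kappa$ where $\psi_k=1$ and $\kappa'$ elsewhere. For at least one of the two signs this design is admissible.

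Let $\E_\nu=\{\tau\in\E\colon\tau\cdot\nu=0\}$ and $\tau_j\in C_c^\infty(\O;\E_\nu)$. As $k\to\infty$, $\Div(\psi_k\tau_j)=\psi_k\Div\tau_j$ tends to zero weakly in $L^q(\O)$, and so strongly in $W^{-1,q}(\O)$. By the Hahn--Banach theorem and, in elasticity, Korn's inequality, the $L^q$ distance from $\sigma_j+\psi_k\tau_j$ to $\Q(f_j)$ tends to zero. Passing to the limit we get
\begin{equation}\label{eq:lam}
d_\loc\le\frac12\sum_j\big[\Ih_\loc(\kappa;\sigma_j+\tau_j)+\Ih_\loc(\kappa';\sigma_j-\tau_j)\big].
\end{equation}
By density this holds for all $\tau_j\in L^q(\O;\E_\nu)$. Put
\[
\Gamma_\nu(\sigma)=\max_{\tau\in\E_\nu}\Big\{\beta^{1-q}[W^*(\sigma)-W^*(\sigma+\tau)]+\alpha^{1-q}[W^*(\sigma)-W^*(\sigma-\tau)]\Big\}.
\]
The maximizer is unique, continuous in $\sigma$, and bounded by $C|\sigma|$. Using it for $\tau_j$ on $D$, and zero elsewhere, we deduce from~\eqref{eq:squeeze} and~\eqref{eq:lam} that $\int_D\Gamma_\nu(\sigma_j)\to0$.

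The function $\Gamma_\nu$ is continuous, nonnegative, and $q$-homogeneous. Differentiation at $\tau=0$ shows that it is positive unless $DW^*(\sigma)\perp\E_\nu$. Since $e_s\in\E_\nu$ for $s\perp\nu$, finitely many of the spaces $\E_\nu$ span $\E$. The sum of the corresponding $\Gamma_\nu(\sigma)$ is at least a positive multiple of $|\sigma|^q$, and the claim follows.

\textbf{Step 3}: $|D|\to0$. Suppose that $|D|\ge\varsigma>0$ along a sequence. If $\alpha>0$, we replace $\beta$ by $\alpha$ on $D$. If $\alpha=0$, we note that $|D\cap S|\le|S\setminus(S-h)|\to0$. We then apply Corollary~\ref{cor:holes} with $Z=\{\kappa=0\}\cup(D\setminus S)$, $\eta=\varsigma/(2|\O|)$, and $\eps=\delta$, and take the design which is void on $H$ and equals $\beta$ elsewhere. In both cases the cost drops by a fixed positive amount for small $\delta$. By Step 2 and~\eqref{eq:squeeze}, the local objective of the new design is at most $d_\loc+o(1)$. This is impossible, since $V$ is binding.
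\end{proof}

\section{Inconsistency of end point rules}\label{sec:fail}

In this section $\K=\{\alpha,1\}$ with $\alpha=1-t$ and $0<t<1$, the price is $c(\kappa)=\kappa$, and $\Phi$ is the sum. A design has the form $\kappa=1-t\chi$, where $\chi=1_H$ and $H\subset\O$. For $V=|\O|-tv$ it is admissible when $|H|\ge v$.

An end point rule is determined by the coefficient $\gamma>0$ which it assigns to a bond whose ends lie in different materials. Thus $\knl(x,z)=M(\chi(x),\chi(x+z))$, where
\[
M(\chi,\chi')=(1-\chi)(1-\chi')+\gamma\,[\chi(1-\chi')+\chi'(1-\chi)]+\alpha\chi\chi' .
\]
Let $d_\delta^\gamma$ be the infimum of $\sum_j\ih_\delta(\knl;f_j)$ over the admissible designs.

\subsection{Mixtures much finer than the horizon}

\begin{proposition}\label{prop:fine}
Let $\theta\in C_c^\infty(\O;[0,1])$ satisfy $\int_\O\theta=v$, and put $a=M(\theta,\theta)$. Then
\[
\limsup_{\delta\to0}d_\delta^\gamma\le\sum_j\ih_\loc(a;f_j).
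\]
\end{proposition}
\begin{proof}
Choose sets $H_k\subset\O$ of measure $v$ whose characteristic functions $\chi_k$ converge weakly$^*$ to $\theta$, and let $\knl_k$ be their bond coefficients. By Proposition~\ref{prop:dual} it suffices to show that, for every $f\in L^q(\O)$ and $\sigma\in\Q(f)$,
\begin{equation}\label{eq:goal}
\limsup_{\delta\to0}\,\limsup_{k\to\infty}\|f\|_{\knl_k}^q\le q\Ih_\loc(a;\sigma).
\end{equation}
Take $g$ from Lemma~\ref{lem:lift} with $O=\Rn$, and put $\tilde g=g\,b_s/a$, which is odd in $s$. Choose $r>0$ with $\int_{|z|<r}\rho_\delta\le\delta$. Let $\qnl_k=\knl_k\,g(x,s)/a(x)$ when $x\in\O_\delta$ and $|z|>r$, and $\qnl_k=0$ otherwise. Changing variables as in Proposition~\ref{prop:lower} and using the oddness, we find that $\qnl_k\in\Qd(f^k)$, where
\[
f^k(x)=-\int_{|z|>r}M(\chi_k(x),\chi_k(x+z))\,\frac{\tilde g(x+z,s)+\tilde g(x,s)}{|z|}\,\rho_\delta(z)\dd z .
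\]
Since $M$ is affine in each argument, $\knl_k$ converges weakly$^*$ to $M(\theta(x),\theta(x+z))$. As $\knl_k^{1-q}|\qnl_k|^q\le\knl_k|g/a|^q$, we obtain
\begin{equation}\label{eq:fk}
\limsup_{\delta\to0}\,\limsup_{k\to\infty}\|f^k\|^q_{\knl_k}\le\int_\O a^{1-q}\int_{\Sn}|g|^q\dd s\dd x\le q\Ih_\loc(a;\sigma)+C\eps .
\end{equation}

It remains to compare $f^k$ with $f$. For $y\in[0,1]$ let $Y(x,y)$ be the expression defining $f^k(x)$, with the factor $M(\chi_k(x),\chi_k(x+z))$ replaced by $M(y,\theta(x+z))$. As $k\to\infty$, $f^k-Y(\cdot,\chi_k)\to0$ pointwise and boundedly. We expand the integrand of $Y$ in $z$. The leading term $2M(y,\theta(x))\tilde g(x,s)/|z|$ is odd and integrates to zero, so $|Y|\le C_g$ with $C_g$ independent of $\delta$. By the symmetry of $M$ we have $\nabla a=2\,\partial_2M(\theta,\theta)\nabla\theta$, and so the next term gives
\begin{equation}\label{eq:Y}
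Y(\cdot,\theta)=-\int_{\Sn}s\cdot\nabla_x(a\tilde g)\dd s+O(\delta)=f^g+O(\delta).
\end{equation}
Since $Y$ is affine in $y$, the remainders $\varrho_k=f^k-Y(\cdot,\theta)$ tend to zero weakly in $L^q(\O)$, and $\limsup_k\|\varrho_k\|_{L^q(\O)}\le CC_g$.

Let $Pu(x)=n_0\int(u(x+z)\cdot b_s)\,b_s\,\rho_\delta(z)\dd z$, with $n_0=1$ for diffusion and $n_0=n$ for elasticity. Then
\[
Pu(x)-u(x)=n_0\int|z|\,\grad u(x,z)\,b_s\,\rho_\delta(z)\dd z,
\]
so $\|Pu-u\|_{L^p}\le n\delta\|\grad u\|_{L^p(\mu_\delta)}$. Being a convolution with an integrable kernel, $P$ is compact on $L^p(\O)$, and hence $P^*\varrho_k\to0$ in $L^q(\O)$. Writing $u=(u-Pu)+Pu$ in~\eqref{eq:norm} and using Corollary~\ref{cor:opt}, we get $\limsup_k\|\varrho_k\|_{\knl_k}\le CC_g\delta$. Together with~\eqref{eq:Y} this gives
\[
\limsup_{\delta\to0}\,\limsup_{k\to\infty}\|f-f^k\|_{\knl_k}\le C\eps ,
\]
with $C$ independent of $\eps$. In view of~\eqref{eq:fk}, this proves~\eqref{eq:goal}.
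\end{proof}

\subsection{Comparison with classical composites}

An end point rule thus makes the isotropic material $M(\theta,\theta)$ available at the price of a mixture. We show that it can be better than any true mixture. This resembles the excessive stiffness of numerical checkerboards~\cite{DS} and of power laws with small exponents~\cite{BS}. Our trial fields are those behind the Hashin--Shtrikman bulk modulus bound~\cite{HS} and small amplitude homogenization~\cite{Tartar}.

\begin{theorem}\label{thm:fail}
Let $\O$ be the unit ball. In each of the following cases there are bounded loads such that, for all sufficiently small $v>0$,
\[
\limsup_{\delta\to0}d_\delta^\gamma<d_\loc .
\]
\begin{enumerate}
\item Elasticity with $p=2$ and one load, provided that
\begin{equation}\label{eq:crit}
2(1-\gamma)<\frac t{1-k_nt},\qquad\text{where }k_n=\frac{n+2}{3n}.
\end{equation}
For $n=2,3$ this holds for every $\alpha\in(0,1)$ if $\gamma$ is at least the harmonic mean of $\alpha$ and $1$. It holds for every $\gamma>0$ if $n=2$ and $\alpha\le1/7$, or if $n=3$ and $\alpha\le1/19$.
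\item Diffusion with $n=2$, $p>2$, and three loads, provided that $t<t_0(p)$ and that $\gamma$ is at least the mean $\gamma_*=[(1+\alpha^{1-q})/2]^{1/(1-q)}$ used in~\cite{SE}.
\end{enumerate}
\end{theorem}
\begin{proof}
The examples in the first case follow directly from~\eqref{eq:crit}: we have $k_2=2/3$ and $k_3=5/9$, while the harmonic mean gives $2(1-\gamma)=t/(1-t/2)$.

We will choose smooth states $u_j$ vanishing on $\partial\O$, and put
\[
\sigma_j=DW(e(u_j)),\qquad f_j=-\Div\sigma_j,\qquad E=\sum_jW(e(u_j)),\qquad J_0=\sum_j\int_\O W^*(\sigma_j).
\]
The loads are bounded because $p\ge2$. Apply Proposition~\ref{prop:fine} with $\theta(x)=v^{1/2}\varphi(v^{-1/(2n)}x)$, where $\varphi$ is a mollifier. We have $\sum_jW^*(\sigma_j)=(p-1)E$ and $a^{1-q}=1+2(q-1)(1-\gamma)\theta+O(\theta^2)$. Since $(p-1)(q-1)=1$,
\begin{equation}\label{eq:up}
\limsup_{\delta\to0}d_\delta^\gamma\le J_0+2(1-\gamma)E(0)\,v+o(v)\qquad\text{as }v\to0 .
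\end{equation}

To bound $d_\loc$ from below it is enough, by monotonicity, to consider sets with $|H|=v$. For $\phi_j\in W_0^{1,p}(\O)$ Young's inequality gives $\ih_\loc(\kappa;f_j)\ge\int f_j\cdot(u_j+\phi_j)-\int\kappa W(e(u_j+\phi_j))$. With $\mathcal B(\xi,\xi')=W(\xi+\xi')-W(\xi)-DW(\xi)\cdot\xi'$ this reads
\begin{equation}\label{eq:low}
J_\loc(\kappa)-J_0\ge\sum_j\Big[t\int_HW\big(e(u_j)+e(\phi_j)\big)-\int_\O\mathcal B\big(e(u_j),e(\phi_j)\big)\Big].
\end{equation}

Both examples are built from the vector field
\[
u_0(x)=\pi_\lambda(|x|)\,x,\qquad\pi_\lambda(r)=(\lambda+r^2)(1-r^2),\qquad0<\lambda\le\tfrac12 .
\]
Its gradient is symmetric, with eigenvalues $\pi_\lambda$ and $\pi_\lambda+r\pi_\lambda'$. Both equal $\lambda$ at the origin and exceed $\lambda$ for $0<r\le\frac12$. For $\frac12\le r\le1$ and $0\le\lambda\le\frac12$ they never vanish simultaneously, so there $|\nabla u_0|$ has a positive lower bound independent of $\lambda$. We fix $\zeta\in C_c^\infty(\O)$ which equals one on $B(0,\frac34)$.

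\textbf{Case 1.} Let $u_1=u_0$. Then $2E(0)=\lambda^2$, and $2E\ge c_0>0$ outside of $B(0,\frac12)$, with $c_0$ independent of $\lambda$. Split $H$ into $H_1=H\cap B(0,\frac12)$ and $H_2=H\setminus H_1$, of measures $v_1$ and $v_2$. For $h>0$ let $\psi$ be the Newtonian potential with $\Delta\psi=nh1_{H_1}$, and put $\phi=\zeta\nabla\psi$. Outside of $B(0,\frac34)$ we have $|\nabla\psi|+|\nabla^2\psi|\le Chv$. Moreover $\int_{\Rn}|\nabla^2\psi|^2=\int_{\Rn}(\Delta\psi)^2$, so~\eqref{eq:hooke} gives
\[
\int_\O2W(e(\phi))\le h^2v_1/k_n+Ch^2v^2 .
\]
By Jensen's inequality $2W(\xi)\ge(\tr\xi/n)^2$, whence $2W(e(u_0)+e(\phi))\ge(\lambda+h)^2$ on $H_1$. On $H_2$ we use the inequality $W(\xi+\xi')\ge\frac\eta{1+\eta}W(\xi)-\eta W(\xi')$, valid for every $\eta>0$. Here $\mathcal B(\xi,\xi')=W(\xi')$, so with $k=k_n/(1+\eta)$ the estimate~\eqref{eq:low} becomes
\[
2(J_\loc(\kappa)-J_0)\ge\big[t(\lambda+h)^2-h^2/k\big]v_1+\frac{t\eta c_0}{1+\eta}\,v_2-O(v^2).
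\]
For $h=kt\lambda/(1-kt)$ the bracket equals $t\lambda^2/(1-kt)$. By~\eqref{eq:crit} we can fix $\eta$ so that $t/(1-kt)>2(1-\gamma)$. We then fix $\lambda$ so small that the coefficient of $v_2$ is at least that of $v_1$. Hence
\[
d_\loc\ge J_0+\frac t{1-kt}\,E(0)\,v-O(v^2),
\]
and comparison with~\eqref{eq:up} proves the claim.

\textbf{Case 2.} Let $\xi_j=(\cos\frac{j\pi}3,\sin\frac{j\pi}3)$ and $u_j=\xi_j\cdot u_0$, $j=1,2,3$, so that $\nabla u_j=(\nabla u_0)\xi_j$. We fix $\lambda$ so small that $E(x)>E(0)$ for all $x\in\overline\O\setminus\{0\}$. For $0<r<\frac14$ split $H$ into $H_1=H\cap B(0,r)$ and $H_2=H\setminus H_1$, of measures $v_1$ and $v_2$. Then
\begin{equation}\label{eq:first}
\int_HE\ge E(0)\,v+c_rv_2,\qquad c_r>0 .
\end{equation}

Let $\tau_j=DW(\lambda\xi_j)$ and $L_j=D^2W(\lambda\xi_j)$. Let $\psi_j$ be the decaying solution of $\Div(L_j\nabla\psi_j)=\Div(1_{H_1}\tau_j)$ in $\R^2$, and put $\phi_j=t\zeta\psi_j$. The Calder\'on--Zygmund inequality gives $\int|\nabla\psi_j|^l\le C_lv_1$ for $1<l<\infty$. Outside of $B(0,2r)$ we have $|\psi_j|+|\nabla\psi_j|\le C_rv$. By Plancherel's theorem,
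\[
N_j:=\int_{H_1}\tau_j\cdot\nabla\psi_j=\int_{\R^2}L_j\nabla\psi_j\cdot\nabla\psi_j=\int\frac{(\tau_j\cdot\omega)^2}{L_j\omega\cdot\omega}\,|\mathcal F1_{H_1}(\omega)|^2\dd\omega .
\]
With $y_j=(\xi_j\cdot\omega)^2/|\omega|^2$, the fraction equals $\frac p3E(0)\,y_j/[1+(p-2)y_j]$. We have $y_1+y_2+y_3=\frac32$, so at least one $y_j$ lies strictly between $0$ and $1$. Since $p>2$, it follows that
\begin{equation}\label{eq:Lambda}
\frac12\sum_jN_j\ge\Lambda E(0)\,v_1,\qquad
\Lambda:=\frac p6\min_{|\omega|=1}\sum_j\frac{y_j}{1+(p-2)y_j}>\frac p6\cdot\frac{3/2}{p-1}=\frac q4 .
\end{equation}

On $B(0,2r)$ we have $|\nabla u_j|\ge\lambda$ and $|\nabla u_j-\lambda\xi_j|\le Cr$. There, Taylor's theorem for $|\xi'|\le\lambda/2$ and the growth of $W$ for larger $\xi'$ give
\[
\mathcal B(\nabla u_j,\xi')\le\tfrac12L_j\xi'\cdot\xi'+C\big(r|\xi'|^2+|\xi'|^3+|\xi'|^{p+1}\big).
\]
Elsewhere we use that $\mathcal B(\nabla u_j,\xi')\le C|\xi'|^2$ for $|\xi'|\le1$. Thus, for small $v$,
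\[
\int_\O\mathcal B(\nabla u_j,\nabla\phi_j)\le\tfrac12t^2N_j+C(r+t)t^2v_1+C_rv^2 .
\]
By the convexity of $W$ and the Cauchy--Schwarz inequality,
\[
\int_HW(\nabla u_j+\nabla\phi_j)\ge\int_HW(\nabla u_j)+tN_j-Ctrv_1-Ct\sqrt{v_1v_2}-C_rv^2 .
\]
We insert these estimates into~\eqref{eq:low}, and use~\eqref{eq:first}, \eqref{eq:Lambda}, and $\sqrt{v_1v_2}\le rv_1+v_2/r$:
\[
J_\loc(\kappa)-J_0\ge tE(0)v+t^2\big[\Lambda E(0)-C(r+t)\big]v_1+t\big[c_r-Ct/r\big]v_2-C_rv^2 .
\]
Here $C$ is independent of $r$, $t$, and $H$. Fix $\Lambda'\in(q/4,\Lambda)$. Choosing first $r$ and then $t$ small, we obtain
\[
d_\loc\ge J_0+(t+\Lambda't^2)E(0)\,v-O(v^2).
\]
On the other hand, $2(1-\gamma)\le2(1-\gamma_*)=t+\frac q4t^2+O(t^3)$, which is less than $t+\Lambda't^2$ for small $t$. Comparison with~\eqref{eq:up} completes the proof.
\end{proof}

Theorem~\ref{thm:fail} is compatible with the convergence results of~\cite{EB2,SE,MSS}. Their admissible sets are convex, and so they contain the gray material $1-t\theta$. This material is at least as good as $M(\theta,\theta)$ whenever $\gamma$ does not exceed the arithmetic mean. The defect of end point rules becomes visible only when gray materials are no longer available, which is precisely the case in which the local problem needs a regularization.

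\begin{thebibliography}{99}

\bibitem{CM} J.~C\'ea, K.~Malanowski, An example of a max-min problem in partial differential equations, SIAM J. Control 8 (1970) 305--316.

\bibitem{KS} R.~V. Kohn, G.~Strang, Optimal design and relaxation of variational problems, I--III, Comm. Pure Appl. Math. 39 (1986) 113--137, 139--182, 353--377.

\bibitem{MT} F.~Murat, L.~Tartar, Calculus of variations and homogenization, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, pp. 139--173.

\bibitem{Allaire} G.~Allaire, Shape Optimization by the Homogenization Method, Springer, 2002.

\bibitem{AK} G.~Allaire, R.~V. Kohn, Optimal design for minimum weight and compliance in plane stress using extremal microstructures, Eur. J. Mech. A Solids 12 (1993) 839--878.

\bibitem{AB} L.~Ambrosio, G.~Buttazzo, An optimal design problem with perimeter penalization, Calc. Var. Partial Differential Equations 1 (1993) 55--69.

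\bibitem{Bourdin} B.~Bourdin, Filters in topology optimization, Internat. J. Numer. Methods Engrg. 50 (2001) 2143--2158.

\bibitem{SE} M.~Schytt, A.~Evgrafov, The dual approach to optimal control in the coefficients of nonlocal nonlinear diffusion, Appl. Math. Optim. 89 (2024) 27. arXiv:2306.08435.

\bibitem{AM} F.~Andr\'es, J.~Mu\~noz, Nonlocal optimal design: a new perspective about the approximation of solutions in optimal design, J. Math. Anal. Appl. 429 (2015) 288--310.

\bibitem{AMR} F.~Andr\'es, J.~Mu\~noz, J.~Rosado, Optimal design problems governed by the nonlocal $p$-Laplacian equation, Math. Control Relat. Fields 11 (2021) 119--141.

\bibitem{EB1} A.~Evgrafov, J.~C. Bellido, Non-local control in the conduction coefficients: well posedness and convergence to the local limit, SIAM J. Control Optim. 58 (2020) 1769--1794.

\bibitem{EB2} A.~Evgrafov, J.~C. Bellido, The nonlocal Kelvin principle and the dual approach to nonlocal control in the conduction coefficients (2021). arXiv:2106.06031.

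\bibitem{MSS} T.~Mengesha, A.~J. Salgado, J.~M. Siktar, Asymptotic compatibility of parametrized optimal design problems, ESAIM Math. Model. Numer. Anal. 59 (2025) 3069--3105.

\bibitem{Evg} A.~Evgrafov, Free-material optimization in a peridynamic world (2026). arXiv:2610.19776.

\bibitem{OMA} S.~Oterkus, E.~Madenci, A.~Agwai, Peridynamic thermal diffusion, J. Comput. Phys. 265 (2014) 71--96.

\bibitem{KW} M.~Kassmann, V.~Wagner, Nonlocal quadratic forms with visibility constraint, Math. Z. 301 (2022) 3087--3107.

\bibitem{Noll} W.~Noll, Die Herleitung der Grundgleichungen der Thermomechanik der Kontinua aus der statistischen Mechanik, J. Rational Mech. Anal. 4 (1955) 627--646.

\bibitem{LS} R.~B. Lehoucq, S.~A. Silling, Force flux and the peridynamic stress tensor, J. Mech. Phys. Solids 56 (2008) 1566--1577.

\bibitem{SS} M.~Stolpe, K.~Svanberg, An alternative interpolation scheme for minimum compliance topology optimization, Struct. Multidiscip. Optim. 22 (2001) 116--124.

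\bibitem{SvSv} K.~Svanberg, H.~Sv\"ard, Density filters for topology optimization based on the Pythagorean means, Struct. Multidiscip. Optim. 48 (2013) 859--875.

\bibitem{DWW} A.~Dvoretzky, A.~Wald, J.~Wolfowitz, Relations among certain ranges of vector measures, Pacific J. Math. 1 (1951) 59--74.

\bibitem{GR} V.~Girault, P.-A. Raviart, Finite Element Methods for Navier--Stokes Equations, Springer, 1986.

\bibitem{GS} G.~Geymonat, P.~Suquet, Functional spaces for Norton--Hoff materials, Math. Methods Appl. Sci. 8 (1986) 206--222.

\bibitem{GLPS} F.~Golse, P.-L. Lions, B.~Perthame, R.~Sentis, Regularity of the moments of the solution of a transport equation, J. Funct. Anal. 76 (1988) 110--125.

\bibitem{DS} A.~D\'iaz, O.~Sigmund, Checkerboard patterns in layout optimization, Struct. Optim. 10 (1995) 40--45.

\bibitem{BS} M.~P. Bends{\o}e, O.~Sigmund, Material interpolation schemes in topology optimization, Arch. Appl. Mech. 69 (1999) 635--654.

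\bibitem{HS} Z.~Hashin, S.~Shtrikman, A variational approach to the theory of the elastic behaviour of multiphase materials, J. Mech. Phys. Solids 11 (1963) 127--140.

\bibitem{Tartar} L.~Tartar, H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990) 193--230.

\end{thebibliography}

\end{document}
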